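\documentclass[preprint,authoryear]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,a4wide,amsmath,amssymb,amsthm}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\RV}{\overline{RV}}
\newcommand{\dto}{\overset{\mathrm{d}}{\longrightarrow}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{ass}[prop]{Assumption}
\newtheorem{lem}{Lemma}
\newtheorem*{hypo}{Hypothesis $H_0$-$\fa$}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\allowdisplaybreaks

\begin{document}
\begin{frontmatter}
\title{A short proof of the Gumbel limit for change-point inference
on volatility under noise}
\author{Claude}
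\date{Autonomous unpublished manuscript}

\begin{abstract}
Bibinger and Madensoy test for jumps in the volatility of a noisy It\^o
semimartingale by the largest difference of neighbouring spectral volatility
estimates. We give a short, self-contained proof of the Gumbel limit behind this
test. It covers their full model, with rough stochastic volatility, leverage,
non-Gaussian noise and estimated weights. The proof writes the estimation errors
as block sums of one martingale and computes the probability of no exceedance
directly, without strong approximation. The theorem needs a correction: as
originally normalized, the statistic tends to $-\infty$. We prove the limit with
the finite-sample standard deviation in the denominator and one more logarithmic
factor in the condition on the block length, and we show that neither change can
be omitted.
\end{abstract}
\begin{keyword}
Change-point analysis \sep Gumbel limit \sep martingale \sep microstructure noise
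\sep spectral volatility estimation
\MSC[2010] 62M10 \sep 62G10 \sep 60G70
\end{keyword}
\end{frontmatter}

\section{Introduction}\label{sec:1}

A common way to find a structural break is to estimate a quantity on consecutive
blocks of data and to look at the largest difference between neighbours.
\citet{WZ} obtained the extreme value limit of such statistics for trends in time
series, and \citet{BJV} carried the method over to the volatility of a discretely
observed semimartingale. At the highest frequencies, prices also contain
microstructure noise. The usual model is then a continuous It\^o semimartingale
\begin{equation}\label{X}
X_t=X_0+\int_0^t a_s\,ds+\int_0^t\sigma_s\,dW_s,\qquad t\in[0,1],
\end{equation}
of which one observes
\begin{equation}\label{Y}
Y_{\nu/n}=X_{\nu/n}+\varepsilon_{\nu/n},\qquad \nu=0,\dots,n.
\end{equation}
For this model \citet{BM}, henceforth BM, construct a test for volatility jumps
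from the spectral estimators of \citet{Reiss} and \citet{AB}. Their main result,
Theorem~4.1, is a Gumbel limit under the null hypothesis. (All our references are
to the arXiv version.) Its proof passes through four approximations of a maximum
of ratios, the first of which expands squared spectral statistics by It\^o's
formula. It imports estimates from three earlier papers on spectral estimation,
and it ends with the strong approximation of \citet{KMT}, a bound of Sakhanenko
and a lemma of \citet{WZ}. We know of no other proof; see also the thesis of
\citet{Mad}. Other Gaussian approximations for maxima of spot volatility
estimates, in models without noise, are due to \citet{Koike} and \citet{JLL}.

We prove the limit in two steps. First, the standardized estimation errors are
block sums of a single martingale, up to an error that is a negative power of
$n$. Second, the largest difference of neighbouring block sums of any such
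martingale has the Gumbel limit. Apart from the usual localization, the tools are
the Burkholder inequalities, Taylor's formula and Riemann sums. No result on
spectral estimation, strong approximation or extreme values is assumed.

The statement in BM is not correct as it stands. On a bin of length $h_n$, the
variance of the spectral estimator is asymptotically $8\eta\sigma^3/\ell_n$, where
$\eta^2$ is the noise variance and $\ell_n=\sqrt n\,h_n\asymp\log n$. BM
standardize by $8\eta\sigma^3$, and their normalized statistic tends to $-\infty$
(Corollary~\ref{cor}). The last step of their proof works with the finite-sample
variance instead, and this is the version that we prove. The model, the adaptive
estimator, the constants $\gamma_{m_n}$ and the limit law are theirs. The factor
$\ell_n$ also enters the condition that makes the bias negligible, and
Proposition~\ref{prop:sharp} shows that it cannot be dropped there.

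Several ingredients are classical. Freezing the volatility on each bin to obtain
a martingale is standard for linear spectral statistics \citep{AB}.
Lemma~\ref{lem:tail} is a crude form of the moderate deviation theorems of
\citet{GH} and \citet{FGL}. We prove it by Lindeberg's replacement method, which
was applied to martingales by \citet{Bolt} and, with exponential test functions,
by \citet{EL}. The recursion in Proposition~\ref{prop:gumbel} combines the
condition of \citet{Watson} on neighbouring exceedances with the use of
conditional probabilities as in \citet{Freedman}. The notation $\prec$ is adapted
from \citet{EKY}.

Section~\ref{sec:2} lists the assumptions and Section~\ref{sec:3} defines the
statistics. The results are stated and discussed in Section~\ref{sec:4} and proved
in Section~\ref{sec:5}. We do not treat the further results of BM on overlapping
blocks, price jumps and behaviour under the alternative.

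\section{Testing problem and theoretical setup}\label{sec:2}

The question is whether the path of $\sigma^2$ on $[0,1]$ is continuous or has a
jump. The process \eqref{X} lives on a filtered space
$(\Omega^{(0)},\F^{(0)},(\F^{(0)}_t),\P^{(0)})$ satisfying the usual conditions,
and $W$ is a standard Brownian motion for this filtration. The following
conditions are those of BM.

\begin{ass}\label{assVola}
The adapted processes $a$ and $\sigma$ are locally bounded, $\sigma$ is positive,
and $\inf_{t\le1}\sigma_t^2\ge K^->0$ almost surely.
\end{ass}

\begin{hypo}
For a given $\fa\in(0,1]$, there are stopping times $T_q\to\infty$ and almost
surely finite random variables $L_q$ such that
$|\sigma_s-\sigma_t|\le L_q|s-t|^{\fa}$ for all $s,t\le T_q\wedge1$.
\end{hypo}

Thus the paths of $\sigma$ are $\fa$-H\"older on $[0,1]$ with a random constant.
The dependence between $\sigma$ and $W$ is arbitrary.

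\begin{ass}\label{assnoise}
The variables $\varepsilon_t$ are i.i.d.\ and independent of $\F^{(0)}$. They are
centered, with variance $\eta^2>0$ and finite moments of all orders.
\end{ass}

Let $\G_t$ be generated by $\F^{(0)}_t$ and $(\varepsilon_s)_{s\le t}$. With
$\Delta_\nu^nY=Y_{\nu/n}-Y_{(\nu-1)/n}$, the estimator of \citet{ZMA} satisfies
\begin{equation}\label{etahat}
\hat\eta^2=\frac1{2n}\sum_{\nu=1}^n(\Delta_\nu^nY)^2=\eta^2+O_\P(n^{-1/2}).
\end{equation}
Indeed, the pure noise part is an average of $1$-dependent variables, the pure
signal part is $O_\P(n^{-1})$, and the Cauchy--Schwarz inequality bounds the cross
term.

\section{The statistical methods}\label{sec:3}

\subsection{Spectral volatility estimates}

Choose $h_n$ with $h_n^{-1}\in\N$ such that, for some constant $C$,
\begin{equation}\label{hn}
C^{-1}\le \ell_n:=\sqrt n\,h_n\le(\log n)^{C}.
\end{equation}
This includes the choice $\ell_n\asymp\log n$ of BM. We do not require $nh_n$ to
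be an integer. On the bin $[(k-1)h_n,kh_n]$, and for
$1\le j\le\lfloor nh_n\rfloor-1$, put
\begin{align*}
\Phi_{jk}(t)&=\sqrt{2/h_n}\,\sin\big(j\pi(t/h_n-k+1)\big),\\
\varphi_{jk}(t)&=2n\sqrt{2/h_n}\,\sin\Big(\frac{j\pi}{2nh_n}\Big)
\cos\big(j\pi(t/h_n-k+1)\big).
\end{align*}
Both functions are zero off the bin. With
$[f,g]_n=n^{-1}\sum_{\nu=1}^n(fg)\big((\nu-\frac12)/n\big)$, define
\[
S_{jk}(Y)=\sum_{\nu=1}^n\Delta_\nu^nY\,\Phi_{jk}(\nu/n),\qquad
\lambda_{jk}=n^{-1}[\varphi_{jk},\varphi_{jk}]_n .
\]
The bins are grouped into $m_n=\lfloor(\alpha_nh_n)^{-1}\rfloor$ big blocks
$B_i=\{i\alpha_n+1,\dots,(i+1)\alpha_n\}$, $0\le i<m_n$. As in BM, the integers
$\alpha_n$ satisfy
\begin{equation}\label{an}
\sqrt{\alpha_n}\,(\alpha_nh_n)^{\fa}\sqrt{\log n}\to0
\quad\text{and}\quad h_n^{-\varpi}/\alpha_n\to0\quad\text{for some }\varpi>0.
\end{equation}
For a fixed $J\in\N$, their pilot estimator is
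\begin{equation}\label{pilot}
\hat v_k=\frac1{\alpha_nJ}\sum_{k'=(k-\alpha_n)\vee1}^{(k-1)\vee(\alpha_n-1)}
\ \sum_{j=1}^J\big(S_{jk'}^2(Y)-\hat\eta^2\lambda_{jk'}\big).
\end{equation}
(BM include a term $k'=0$, which vanishes.) It gives the adaptive estimates
\[
\hat w_{jk}=\frac{(\hat v_k+\hat\eta^2\lambda_{jk})^{-2}}
{\sum_{j'}(\hat v_k+\hat\eta^2\lambda_{j'k})^{-2}},\qquad
\hat\sigma_k^2=\sum_j\hat w_{jk}\big(S_{jk}^2(Y)-\hat\eta^2\lambda_{jk}\big),\qquad
\RV_{n,i}=\frac1{\alpha_n}\sum_{k\in B_i}\hat\sigma_k^2 .
\]
The target of $\RV_{n,i}$ is
$\bar v_{n,i}=\alpha_n^{-1}\sum_{k\in B_i}\sigma^2_{(k-1)h_n}$.

\subsection{The test statistic and its standardization}

Set $\Lambda_j=(\pi j/\ell_n)^2$ and
\[
I_n(v,\eta)=\sum_{j=1}^\infty(v+\eta^2\Lambda_j)^{-2},\qquad
s_n(v,\eta)=\sqrt{2/I_n(v,\eta)} .
\]
We shall see that $s_n(\sigma^2,\eta)$ is the standard deviation of a bin estimate,
up to a relative error that is a negative power of $n$. Differentiating
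$\sum_{j\ge1}(y^2+\pi^2j^2)^{-1}=(y\coth y-1)/(2y^2)$ gives the closed form
\begin{equation}\label{closed}
s_n^2(v,\eta)=\frac{8\eta v^{3/2}}{\ell_n\,\psi(\ell_n\sqrt v/\eta)},\qquad
\psi(y)=\coth y+\frac{y}{\sinh^2y}-\frac2y .
\end{equation}
Here $\psi(y)=1-2/y+O(ye^{-2y})$ as $y\to\infty$. The statistic of BM and its
corrected version are
\[
\overline V_n=\max_{0\le i\le m_n-2}
\frac{|\RV_{n,i}-\RV_{n,i+1}|}{\sqrt{8\hat\eta}\,|\RV_{n,i+1}|^{3/4}},\qquad
V_n^*=\max_{0\le i\le m_n-2}
\frac{|\RV_{n,i}-\RV_{n,i+1}|}{s_n(|\RV_{n,i+1}|,\hat\eta)} .
\]
They differ only by the factor $\sqrt{\ell_n\psi}$ from \eqref{closed} in each
ratio. Finally, $V_n^\circ$ denotes $V_n^*$ with the centered numerators
$|(\RV_{n,i}-\bar v_{n,i})-(\RV_{n,i+1}-\bar v_{n,i+1})|$.

\section{Asymptotic theory}\label{sec:4}

\subsection{Limit theorem under the null hypothesis}

Put $\gamma_m=(4\log m-2\log\log m)^{1/2}$, and let $V$ have the distribution
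function $\P(V\le x)=\exp(-\pi^{-1/2}e^{-x})$.

\begin{theo}\label{thm}
Grant Assumptions \ref{assVola} and \ref{assnoise}, Hypothesis $H_0$-$\fa$,
\eqref{hn} and \eqref{an}. Then
\begin{equation}\label{limc}
\sqrt{\log m_n}\,\big(\sqrt{\alpha_n}\,V_n^\circ-\gamma_{m_n}\big)\dto V .
\end{equation}
If moreover
\begin{equation}\label{bias}
\sqrt{\alpha_n\ell_n}\,(\alpha_nh_n)^{\fa}\sqrt{\log n}\to0,
\end{equation}
then
\begin{equation}\label{lim}
\sqrt{\log m_n}\,\big(\sqrt{\alpha_n}\,V_n^*-\gamma_{m_n}\big)\dto V .
\end{equation}
\end{theo}

For bounded $\ell_n$, condition \eqref{bias} is already part of \eqref{an}. For
$\alpha_n\asymp h_n^{-\beta}$ and any $\ell_n$ in \eqref{hn}, it also adds nothing:
both hold whenever $0<\beta<2\fa/(2\fa+1)$, and \eqref{an} holds for no other
$\beta$.

Theorem~4.1 of BM asserts \eqref{lim} with $\overline V_n$ in place of $V_n^*$,
under \eqref{an} and $\ell_n\asymp\log n$. The next result says what holds for
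$\overline V_n$.

\begin{cor}\label{cor}
Grant the assumptions of \eqref{limc}.
\begin{enumerate}
\item[(a)] If $\ell_n\asymp\log n$, then $\sqrt{\alpha_n}\,\overline V_n=O_\P(1)$.
Hence $\sqrt{\log m_n}\,(\sqrt{\alpha_n}\,\overline V_n-\gamma_{m_n})\to-\infty$ in
probability.
\item[(b)] If $\ell_n\asymp\log n$ and $\sigma$ is a constant, then
\[
\sqrt{\log m_n}\,\big(\sqrt{\alpha_n\ell_n}\,\overline V_n-\gamma_{m_n}\big)
-\frac{2\eta\log m_n}{\sigma\ell_n}\dto V .
\]
\item[(c)] If $\ell_n/\log n\to\infty$ and \eqref{bias} holds, then
$\sqrt{\log m_n}\,(\sqrt{\alpha_n\ell_n}\,\overline V_n-\gamma_{m_n})\dto V$.
\end{enumerate}
\end{cor}

The shift in (b) stays away from zero. So for the bins of BM it is not enough to
insert the factor $\sqrt{\ell_n}$; the term $2/y$ in $\psi$ matters too. Nor can
\eqref{bias} be replaced by \eqref{an}.

\begin{prop}\label{prop:sharp}
Let $\sigma_t^2=1+t$, $\fa=1$, $\ell_n\asymp\log n$ and
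$\alpha_n=\lfloor h_n^{-2/3}(\log n)^{-1/2}\rfloor$. Then \eqref{an} holds, but the
left-hand side of \eqref{lim} tends to $+\infty$ in probability.
\end{prop}

\begin{rem}
The missing factor can be checked by hand. Take constant $\sigma$, no drift,
Gaussian noise and $nh_n\in\N$. The $S_{jk}(Y)$ are then independent
$N(0,\sigma^2+\eta^2\lambda_{jk})$ variables. With oracle weights, a bin estimate
has variance $2/\sum_j(\sigma^2+\eta^2\lambda_{jk})^{-2}\sim8\eta\sigma^3/\ell_n$ as
$\ell_n\to\infty$. Averaging over all $h_n^{-1}$ bins gives $8\eta\sigma^3n^{-1/2}$,
in agreement with Theorem~1 of \citet{AB}. In the main simulations of BM,
$\sqrt{\ell_n}$ is only about $1.2$.
\end{rem}

\subsection{Key ideas of the proof}

We freeze the volatility on each bin, and not on each big block. The error on one
bin is of order $h_n^{\fa}$, and \eqref{an} gives
$\sqrt{\alpha_n}\,h_n^{\fa}\le\alpha_n^{-\fa}$, a negative power of $n$. The
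triangle inequality therefore suffices for this error, and all logarithms can be
ignored. The drift and the discretization errors are handled in the same estimate.

After the first big block, the pilot \eqref{pilot} looks only backwards in time,
apart from $\hat\eta$. The estimated weights can thus stay inside the martingale.
The conditional law of a standardized bin estimate depends on the volatility, so
these variables need not be independent. Their conditional variance is nearly one,
however, and that is all we use.

The Gumbel law then follows from two facts. Given the past, a difference of
neighbouring block sums exceeds the critical level with the Gaussian probability,
which is of order $1/m_n$. Two consecutive exceedances have probability
$o(1/m_n)$. One tail estimate yields both.

\subsection{Rejection rule}

Let $c_q=-\log(-\log(1-q))-\frac12\log\pi$. By \eqref{lim}, rejecting $H_0$-$\fa$
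when
\[
V_n^*\ge\alpha_n^{-1/2}\big(\gamma_{m_n}+c_q/\sqrt{\log m_n}\big)
\]
gives a test of asymptotic level $q$ under \eqref{bias}.

\section{Proofs}\label{sec:5}

We drop the index $n$, take $n$ large and put $N=nh$. Sums over $j,j'$ run from $1$
to $\lfloor N\rfloor-1$. The constants $C$, $C_p$ and those in $O(\cdot)$ and
$\asymp$ are deterministic and independent of $n$ and of all running indices.

By localization \citep[Section~4.4.1]{JP}, we may assume that $a$, $\sigma$ and the
H\"older constant of $\sigma$ are bounded by a constant. For the last of these, stop
$\sigma$ when its H\"older constant on $[0,t]$, which is adapted and left-continuous
in $t$, exceeds a given level. Write
\[
v_k=\sigma^2_{(k-1)h},\qquad \vartheta_i=\sigma^2_{i\alpha h},\qquad
\E_{k-1}=\E[\,\cdot\,|\,\G_{(k-1)h}],\qquad
\fb=\fa\wedge\tfrac14,\qquad r=\alpha^{-1/2-\fb}.
\]
By \eqref{an}, $(\alpha h)^{\fa}\le\alpha^{-1/2}$, and hence $h\le\alpha^{-3/2}$.
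So $\alpha$ and $m$ both lie between a positive power of $n$ and $n$. Since
$N=\ell^2/h$, we also have
\begin{equation}\label{r}
h^{\fa}+h^{1/2}+N^{-1/2}+\alpha^{-1}=O(r).
\end{equation}

Let $R$ be random and $b>0$ deterministic, both depending on $n$ and on indices
that take polynomially many values. We write $R\prec b$, or $R=O_\prec(b)$, if the
maximum of $|R|/b$ over the indices is $O_\P(n^\kappa)$ for every $\kappa>0$. Such
bounds can be added, multiplied and summed over indices, and they ignore events of
vanishing probability. Powers of $\ell$ and $\log n$ are $\prec1$. By Markov's
inequality and a union bound, $R\prec b$ whenever $\|R\|_p\le C_pb$ for all $p$. We
use the Burkholder inequalities in the forms
\[
\Big\|\sum_kd_k\Big\|_p\le C_p\Big(\sum_k\|d_k\|_p^2\Big)^{1/2},\qquad
\Big\|\int H\,dW\Big\|_p\le C_p\Big\|\Big(\int H_t^2\,dt\Big)^{1/2}\Big\|_p,
\qquad p\ge2,
\]
for martingale differences $d_k$ and predictable $H$.

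\subsection{Reduction to a martingale}

We first record that
\begin{equation}\label{orth}
n^{-1}[\varphi_{jk},\varphi_{j'k}]_n=\sqrt{\Lambda_j\Lambda_{j'}}\,
\Big(\delta_{jj'}+O\Big(\frac{j+j'}N\Big)\Big),\qquad
\lambda_{jk}\asymp\Lambda_j=O(j^2).
\end{equation}
The left-hand side equals
$4n\sin\frac{j\pi}{2N}\sin\frac{j'\pi}{2N}\cdot
\frac2N\sum_x\cos(j\pi x)\cos(j'\pi x)$,
where $x$ runs through a grid of mesh $1/N$ in $[0,1]$. The Riemann sum is
$\delta_{jj'}+O((j+j')/N)$. Also $2\sqrt n\sin\frac{j\pi}{2N}$ equals
$\sqrt{\Lambda_j}\,(1+O(j/N))$ and is at least $\frac2\pi\sqrt{\Lambda_j}$. For the
lower bound on $\lambda_{jk}$, the geometric series gives
$|\sum_x\cos(2j\pi x)|\le1/\sin(j\pi/N)\le N/2$, so that
$\frac2N\sum_x\cos^2(j\pi x)\ge\frac12-\frac1N$.

\begin{lem}\label{lem:bin}
There are $\G_{kh}$-measurable variables $Q_{jk}$ with $\E_{k-1}Q_{jk}=0$ and
$\E_{k-1}|Q_{jk}|^p\le C_pj^{2p}$ for all $p\ge2$, such that
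\begin{align}
S_{jk}^2(Y)-\hat\eta^2\lambda_{jk}&=v_k+Q_{jk}+O_\prec(j^2r),\label{SQ}\\
\E_{k-1}[Q_{jk}Q_{j'k}]&=2(v_k+\eta^2\Lambda_j)^2\delta_{jj'}
+O\big((jj')^2(j+j')/N\big).\label{covQ}
\end{align}
\end{lem}

\begin{proof}
Put $c_{jk\nu}=\Phi_{jk}(\nu/n)-\Phi_{jk}((\nu+1)/n)$. Summation by parts gives
\[
S_{jk}(Y)=\int_0^1\Phi_{jk}(\lceil nt\rceil/n)\,dX_t
+\sum_{\nu=0}^nc_{jk\nu}\,\varepsilon_{\nu/n}.
\]
The function $\Phi_{jk}$ has Lipschitz constant $\sqrt{2/h}\,\pi j/h$, so
$c_{jk\nu}=O(j/\sqrt N)$. Let $\mathcal N_k=\{\nu:(k-1)h<\nu/n\le kh\}$ and define
\[
\widetilde S_{jk}=\sigma_{(k-1)h}\int_0^1\Phi_{jk}\,dW
+\sum_{\nu\in\mathcal N_k}c_{jk\nu}\,\varepsilon_{\nu/n},\qquad
Q_{jk}=\widetilde S_{jk}^{\,2}-\E_{k-1}\widetilde S_{jk}^{\,2}.
\]
The Wiener integrals are independent standard normal variables. They and the noise
variables in the sum are independent of each other and of $\G_{(k-1)h}$. Hence
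$\E_{k-1}|\widetilde S_{jk}|^p\le C_pj^p$, which gives the moment bound.

The difference $S_{jk}(Y)-\widetilde S_{jk}$ has four parts: the drift, the
replacement of $\Phi_{jk}(\lceil nt\rceil/n)$ by $\Phi_{jk}(t)$, the replacement of
$\sigma_t$ by $\sigma_{(k-1)h}$ on the bin, and at most one omitted noise term. In
this order they give
\begin{equation}\label{freeze}
\|S_{jk}(Y)-\widetilde S_{jk}\|_p
\le C_p\big(h^{1/2}+j/N+h^{\fa}+j/\sqrt N\big)\le C_p\,jr .
\end{equation}
Except for $O(1)$ indices at the ends of the bin,
$c_{jk\nu}=-n^{-1}\varphi_{jk}((\nu+\frac12)/n)$, and both sides are always
$O(j/\sqrt N)$. Therefore
\begin{equation}\label{covS}
\E_{k-1}[\widetilde S_{jk}\widetilde S_{j'k}]
=v_k\delta_{jj'}+\eta^2n^{-1}[\varphi_{jk},\varphi_{j'k}]_n+O(jj'/N).
\end{equation}
Now \eqref{SQ} follows from \eqref{freeze}, \eqref{covS} with $j=j'$, and
\eqref{etahat}. With $\mathrm{cum}_4$ the fourth cumulant,
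\[
\E_{k-1}[Q_{jk}Q_{j'k}]=2\big(\E_{k-1}[\widetilde S_{jk}\widetilde S_{j'k}]\big)^2
+\mathrm{cum}_4(\varepsilon_0)\sum_{\nu\in\mathcal N_k}c_{jk\nu}^2c_{j'k\nu}^2 .
\]
The last sum is $O((jj')^2/N)$, so \eqref{covS} and \eqref{orth} give \eqref{covQ}.
\end{proof}

\begin{prop}\label{prop:mart}
There are martingale differences $(\xi_k,\G_{kh})_{k\le m\alpha}$ with
\begin{equation}\label{xi}
\E_{k-1}\xi_k^2=1+O(\alpha^{-1/4}),\qquad
\E_{k-1}|\xi_k|^p\le C_p(\log n)^{Cp}\quad(p\ge2),
\end{equation}
whose block sums $U_i=\alpha^{-1/2}\sum_{k\in B_i}\xi_k$ satisfy
\begin{equation}\label{rep}
\RV_i=\bar v_i+\alpha^{-1/2}s(\vartheta_i,\eta)\,U_i+O_\prec(r).
\end{equation}
\end{prop}

\begin{proof}
Put $w_j(v)=(v+\eta^2\Lambda_j)^{-2}/I(v,\eta)$. For $v,v',\eta'$ in a compact
subset of $(0,\infty)$, comparing the series term by term gives
\begin{equation}\label{w}
\begin{gathered}
I(v,\eta)\asymp\ell,\qquad w_j(v)=O(\ell^3j^{-4}),\\
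\frac{I(v',\eta')}{I(v,\eta)}=1+O(|v-v'|+|\eta-\eta'|),\qquad
\frac{w_j(v')}{w_j(v)}=1+O(|v-v'|).
\end{gathered}
\end{equation}
Insert \eqref{SQ} into \eqref{pilot}. Burkholder's inequality and
$(\alpha h)^{\fa}\le\alpha^{-1/2}$ yield
\begin{equation}\label{pilotrate}
\hat v_k-\vartheta_i\prec\alpha^{-1/2},\qquad k\in B_i .
\end{equation}
In particular, all $\hat v_k$ lie in a fixed compact subset of $(0,\infty)$ with
probability tending to one. By \eqref{orth} and \eqref{etahat},
\[
(\hat v_k+\hat\eta^2\lambda_{jk})^{-2}
=(\hat v_k+\eta^2\Lambda_j)^{-2}\big(1+O_\prec(j/N)\big).
\]
The sum of these terms over $j$ is $I(\hat v_k,\eta)+O_\prec(1/N)$, so
$\hat w_{jk}=w_j(\hat v_k)+O_\prec(j^{-3}/N)$. We now use $\sum_j\hat w_{jk}=1$,
\eqref{SQ}, $Q_{jk}\prec j^2$ and $\sum_jj^{-1}\prec1$ to get
\begin{equation}\label{binrep}
\hat\sigma_k^2=v_k+\sum_jw_j(\hat v_k)Q_{jk}+O_\prec(r).
\end{equation}

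Next we make the weights predictable. Let $\check v_k$ be the pilot \eqref{pilot}
with $\eta$ in place of $\hat\eta$. Then $\check v_k-\hat v_k\prec n^{-1/2}$, and
$\check v_k$ is $\G_{(k-1)h}$-measurable for $k>\alpha$. For $k\in B_i$ set
\[
\tilde v_k=\begin{cases}
\check v_k&\text{if $i\ge1$ and }|\check v_k-\vartheta_i|\le\alpha^{-1/4},\\
\vartheta_i&\text{otherwise},\end{cases}
\qquad
\xi_k=\frac1{s(\vartheta_i,\eta)}\sum_jw_j(\tilde v_k)Q_{jk}.
\]
By \eqref{pilotrate}, $\tilde v_k=\check v_k$ for all $k>\alpha$ with probability
tending to one. For these $k$ we may thus replace $\hat v_k$ by $\tilde v_k$ in
\eqref{binrep}, which proves \eqref{rep} for $i\ge1$. On $B_0$ the pilot does not
depend on $k$, and the same replacement changes $\RV_0$ by
\[
\sum_j\big(w_j(\hat v_1)-w_j(\vartheta_0)\big)\,\frac1\alpha\sum_{k\in B_0}Q_{jk}
\prec\sum_jj^{-4}\alpha^{-1/2}\cdot j^2\alpha^{-1/2}\prec r .
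\]

The $\xi_k$ are martingale differences. Their moment bound follows from Minkowski's
inequality, Lemma~\ref{lem:bin} and \eqref{w}. Finally, $\tilde v_k$ and $v_k$ are
both within $O(\alpha^{-1/4})$ of $\vartheta_i$, so \eqref{covQ} and \eqref{w} give
\[
\E_{k-1}\xi_k^2
=I(\vartheta_i,\eta)\sum_jw_j(\tilde v_k)^2(v_k+\eta^2\Lambda_j)^2
+O\Big(\frac{\ell^7\log n}N\Big)
=\sum_jw_j(\vartheta_i)+O(\alpha^{-1/4}).
\]
The last sum is $1-O(\ell^3/N^3)$.
\end{proof}

\subsection{The Gumbel limit for block sums of a martingale}

Throughout this subsection $Z$ is a standard normal variable, independent of
everything else.

\begin{lem}\label{lem:tail}
Let $(x_k,\F_k)_{1\le k\le d}$ be martingale differences, let $0<\delta\le1/2$, and
let $\tau_k\ge0$ be constants with sum one. Suppose that $|x_k|\le\delta$ and
$|\E[x_k^2|\F_{k-1}]-\tau_k|\le\delta\tau_k$. Then, with an absolute constant $C$,
\[
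\Big|\P\Big(\sum_{k=1}^dx_k>u\,\Big|\,\F_0\Big)-\P(Z>u)\Big|
\le C\delta^{1/4}e^{-u^2/2},\qquad 1\le u\le\delta^{-1/4}.
\]
\end{lem}

\begin{proof}
Put $M_k=x_1+\dots+x_k$, $t_k=\tau_1+\dots+\tau_k$ and $\rho=\delta^{1/4}$. Note that
$\tau_k\le2\delta^2$. Since $e^y\le1+y+\frac12y^2(1+|y|)$ for $|y|\le1$, we have
$\E[e^{ux_k}|\F_{k-1}]\le\exp(\frac12u^2\tau_k(1+3u\delta))$. As $u^3\delta\le1$,
this gives
\begin{equation}\label{mgf}
\E[e^{uM_k}|\F_0]\le Ce^{u^2t_k/2}.
\end{equation}
Let $f$ be a smooth upper or lower bound for $\1_{(u,\infty)}$, with values in
$[0,1]$, that agrees with it outside $[u-\rho,u+\rho]$ and satisfies
$|f''|+|f'''|\le C\rho^{-3}$. Because $u\rho\le1$, we even have
$|f''(x)|+|f'''(x)|\le C\rho^{-3}e^{u(x-u)}$. For
$f_k(x)=\E f(x+\sqrt{1-t_k}\,Z)$ it follows that
\[
|f_k''(x)|+|f_k'''(x)|\le g_k(x):=C\rho^{-3}\exp\big(ux-u^2/2-u^2t_k/2\big).
\]
Now $f_{k-1}(x)=\E f_k(x+\sqrt{\tau_k}\,Z)$. Expand $f_k(M_{k-1}+y)$ to second order,
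once for $y=x_k$ and once for $y=\sqrt{\tau_k}\,Z$, and condition on $\F_{k-1}$. The
linear terms vanish, and the second moments differ by at most $\delta\tau_k$. The
remainder is at most $g_k(M_{k-1})|y|^3e^{u|y|}$, and
$\E[|y|^3e^{u|y|}|\F_{k-1}]\le C\delta\tau_k$ in both cases. Thus
\[
\big|\E[f_k(M_k)|\F_{k-1}]-f_{k-1}(M_{k-1})\big|\le C\delta\tau_k\,g_k(M_{k-1}).
\]
Condition on $\F_0$, use \eqref{mgf} and sum over $k$ to obtain
\[
\big|\E[f(M_d)|\F_0]-\E f(Z)\big|\le C\delta\rho^{-3}e^{-u^2/2}=C\rho\,e^{-u^2/2}.
\]
It remains to note that
$|\E f(Z)-\P(Z>u)|\le\P(|Z-u|\le\rho)\le C\rho\,e^{-u^2/2}$.
\end{proof}

\begin{prop}\label{prop:gumbel}
Let $n^{\kappa}\le\alpha,m\le n$ for some $\kappa>0$. Let
$(\xi_k,\F_k)_{k\le m\alpha}$ be any martingale differences satisfying \eqref{xi},
with $\E_{k-1}=\E[\,\cdot\,|\F_{k-1}]$, and let $U_i$ be their block sums. Then
\[
\sqrt{\log m}\,\Big(\max_{0\le i\le m-2}|U_i-U_{i+1}|-\gamma_m\Big)\dto V .
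\]
For the one-sided maximum of $U_{i+1}-U_i$ the same holds with the limit $V-\log2$.
\end{prop}

\begin{proof}
By \eqref{xi} with $p$ large,
$\E_{k-1}[\xi_k^2\1_{\{|\xi_k|>\alpha^{1/4}\}}]\le n^{-3}$. Truncate $\xi_k$ at
$\alpha^{1/4}$ and subtract the conditional mean. This preserves the variance
condition, and with probability tending to one it changes each $U_i$ by at most
$n^{-2}$. So we may assume that $|\xi_k|\le2\alpha^{1/4}$. Lemma~\ref{lem:tail}, with
$\delta=C\alpha^{-1/4}$, then applies conditionally on $\F_{i\alpha}$ to every fixed
linear combination of $U_i,U_{i+1},U_{i+2}$ with coefficient vector of length one.

Fix a real $x$, and put $u=\gamma_m+x/\sqrt{\log m}$ and $\mu=\pi^{-1/2}e^{-x}$. Then
\[
e^{-u^2/4}\sim\frac{e^{-x}\sqrt{\log m}}m,\qquad
\P(Z>u/\sqrt2)\sim\frac{e^{-u^2/4}}{\sqrt\pi\,u}\sim\frac\mu{2m}.
\]
Let $A_i=\{|U_i-U_{i+1}|>u\}$. The lemma, applied to $\pm(U_i-U_{i+1})/\sqrt2$, gives
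\begin{equation}\label{one}
\P(A_i\,|\,\F_{i\alpha})=\mu/m+o(1/m).
\end{equation}
Here and below the error is bounded deterministically and uniformly in $i$. Since
$|y|+|z|=\max(|y+z|,|y-z|)$, on $A_{i-1}\cap A_i$ one of $|U_{i-1}-U_{i+1}|$ and
$|U_{i-1}-2U_i+U_{i+1}|$ exceeds $2u$. The lemma at the levels $2u/\sqrt2$ and
$2u/\sqrt6$ gives
\begin{equation}\label{two}
\P(A_{i-1}\cap A_i)\le Ce^{-u^2/3}=o(1/m).
\end{equation}
Let $H_i=A_0^c\cap\dots\cap A_{i-1}^c$ and $p_i=\P(H_i)$, with $H_{-1}=H_0=\Omega$.
The event $H_{i-1}$ belongs to $\F_{i\alpha}$. Using first \eqref{two} and then
\eqref{one}, we find
\[
p_i-p_{i+1}=\P(H_i\cap A_i)=\P(H_{i-1}\cap A_i)+o(1/m)=\frac\mu m\,p_{i-1}+o(1/m).
\]
As $p_{i-1}-p_i=O(1/m)$, this reads $p_{i+1}=(1-\mu/m)\,p_i+o(1/m)$. Hence
$p_{m-1}\to e^{-\mu}$, which is the first claim. For one-sided exceedances,
\eqref{one} holds with $\mu/2$ and \eqref{two} remains true.
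\end{proof}

\subsection{Proof of Theorem \ref{thm}}

Take $U_i$ from Proposition~\ref{prop:mart}, and write
$\hat s_i=s(|\RV_i|,\hat\eta)$. Burkholder's inequality gives $U_i\prec1$, so
$\RV_i-\vartheta_i\prec\alpha^{-1/2}$ by \eqref{rep}. Also
$\vartheta_{i+1}-\vartheta_i=O(\alpha^{-1/2})$. By \eqref{w} and \eqref{etahat}, both
$s(\vartheta_i,\eta)/\hat s_{i+1}$ and $s(\vartheta_{i+1},\eta)/\hat s_{i+1}$ are
therefore $1+O_\prec(\alpha^{-1/2})$. Thus \eqref{rep} yields
\begin{equation}\label{final}
\sqrt\alpha\,\frac{\RV_i-\RV_{i+1}}{\hat s_{i+1}}
=U_i-U_{i+1}+\beta_i+O_\prec(\alpha^{-\fb}),\qquad
\beta_i=\sqrt\alpha\,\frac{\bar v_i-\bar v_{i+1}}{\hat s_{i+1}} .
\end{equation}
The remainder is $o_\P(1/\sqrt{\log m})$ uniformly in $i$, so
Proposition~\ref{prop:gumbel} proves \eqref{limc}. With probability tending to one,
$\hat s_i\asymp\ell^{-1/2}$ for all $i$. Consequently
\begin{equation}\label{beta}
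\sqrt\alpha\,|V_n^*-V_n^\circ|\le\max_i|\beta_i|
=O_\P\big(\sqrt{\alpha\ell}\,(\alpha h)^{\fa}\big).
\end{equation}
Under \eqref{bias} this is $o_\P(1/\sqrt{\log m})$, and \eqref{lim} follows.\qed

\subsection{Proofs of Corollary \ref{cor} and Proposition \ref{prop:sharp}}

In all three parts of the corollary $\ell\to\infty$. By \eqref{closed}, uniformly in
$i$,
\[
\frac{\sqrt\ell\;\hat s_i}{\sqrt{8\hat\eta}\,|\RV_i|^{3/4}}
=1+\frac{\eta}{\ell\sqrt{\vartheta_i}}+o_\P(1/\ell).
\]
Hence $\sqrt\ell\,\overline V_n=V_n^*(1+O_\P(1/\ell))$. Moreover \eqref{beta} is
$o_\P(1)$, by \eqref{an} in (a) and (b) and by \eqref{bias} in (c). So \eqref{limc}
gives $\sqrt\alpha\,V_n^*=(2+o_\P(1))\sqrt{\log m}$. Since $\log m\asymp\log n$, part
(a) follows. In (c), replacing $V_n^*$ by $\sqrt\ell\,\overline V_n$ changes the
left-hand side of \eqref{lim} by $O_\P(\log m/\ell)=o_\P(1)$. In (b) we have
$V_n^*=V_n^\circ$, and the same replacement adds
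$2\eta\log m/(\sigma\ell)+o_\P(1)$.\qed

\medskip
In Proposition~\ref{prop:sharp}, $\alpha^{3/2}h\sim(\log n)^{-3/4}$, so \eqref{an}
holds. Here $\bar v_{i+1}-\bar v_i=\alpha h$. With probability tending to one,
$-\beta_i\asymp\alpha^{3/2}h\sqrt\ell\asymp(\log n)^{-1/4}$ for all $i$. By
\eqref{final} and the one-sided part of Proposition~\ref{prop:gumbel}, the left-hand
side of \eqref{lim} is at least $C^{-1}(\log n)^{1/4}-O_\P(1)$.\qed

\end{document}
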